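# Exponentially Long-Lived Bloch Oscillations of a Soliton in a 1D Quantum Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic soliton in a one-dimensional Bose mixture responds to a constant force by oscillating, although no lattice is present. The recently measured period of this motion is explained by an adiabatic ansatz, which assumes that the wave packet remains a free soliton and sets no bound on the error. Here we remove this assumption for the Landau–Lifshitz equation that governs the spin dynamics. We construct a soliton dressed by the force $f$ and prove that its oscillations persist for a time $e^{c/f}$, with errors that are exponentially small in $1/f$. The period has no correction at any order in $f$, and the soliton has neither drift nor damping at any order. We also prove that a smooth ramp of the force turns a free soliton at rest into this state. The proof rests on an adiabatic invariant for the magnons, which prevents the periodic motion from amplifying them.

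---

A force $f_0$ applied to a particle in a lattice of spacing $a$ produces Bloch oscillations (BOs) of period [1]

$$T_B=\frac{h}{af_0}. \tag{1}$$

For a single particle, the accuracy of this picture is well understood: a slightly deformed band is invariant to all orders in the force [2].

In one dimension, interactions can replace the lattice. Driven impurities oscillate, but they also emit gapless phonons and drift [3,4]. At finite impurity density, bound states can renormalize the period [5].

Kosevich and co-workers predicted BOs for solitons of an easy-axis ferromagnet in a field gradient [6], and Bresolin *et al.* recast them as a Josephson effect in Bose mixtures [7]. Rabec *et al.* [8] observed several oscillations of a soliton of $N_2\sim10^3$ atoms in a bath of density $n_0$, with the period

$$T=\frac{n_0h}{N_2f_0}. \tag{2}$$

These works derive the trajectory in the adiabatic approximation. The momentum grows exactly linearly in time, but this alone does not make the motion periodic, because the soliton can lose atoms and momentum to magnons. Spin-wave emission was indeed seen numerically in Ref. [6].

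Rigorous results on solitons in slowly varying potentials mostly concern semilinear Schrödinger equations. They control the trajectory for a logarithmic number of slow time units [9], or the soliton energy for times longer than any power [10]. They do not cover the spin equation, which is quasilinear and contains an unbounded potential. We know of no published error bound for its BOs.

In this work, we prove that Eq. (2) holds to all orders in the force and for exponentially many periods. The result applies to every atom number and includes the passage through the edge of the Brillouin zone, where the bath density vanishes. We adapt Neishtadt's iteration [11] and the superadiabatic projections of linear quantum mechanics [12]. The additional step is to show that these projections survive the unbounded potential and control the full nonlinear dynamics.

## Magnetic soliton under a force

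We use the model of Refs. [7,8] on the infinite line. The spin interaction $g_s>0$ is much weaker than the density interaction $g$, the total density is uniform and the total current vanishes. Lengths are measured in units of the spin healing length $\xi_s$ and times in units of $\hbar/(g_sn_0)$. The dimensionless force is $f=f_0\xi_s/(g_sn_0)$.

The state is a unit vector $m=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$, with minority fraction $n=(1-m_3)/2$. It obeys

$$m_t=m\times\big[B(m)-f\chi(ft)\,x\,\hat z\big],\qquad B(m)=m_{xx}+m_3\hat z. \tag{3}$$

A constant force corresponds to $\chi=1$. To describe ramps as well, we allow any envelope $\chi(\tau)$ that is real on the real axis and analytic with $|\chi|\le2$ for $|\mathrm{Im}\,\tau|<1/2$. The atom number $N=N_2/(n_0\xi_s)$, the energy and the momentum are

$$N=\int n\,dx,\qquad E=\frac14\int\big(|m_x|^2+1-m_3^2\big)dx,\qquad P=\int n\,\varphi_x\,dx. \tag{4}$$

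In these units, Eq. (2) reads $T=2\pi/(Nf)$.

The free solitons [13,8], written in terms of $N$ and their momentum $p$, have the profile

$$S_3=1-\frac{2(\cosh N-\cos p)}{\cosh2\kappa y+\cosh N},\qquad S_1+iS_2=\sqrt{2(\cosh N-\cos p)}\;\frac{e^{iu_0y/2}\,(e^{\kappa y}+e^{-\kappa y-ip})}{\cosh2\kappa y+\cosh N}, \tag{5}$$

where $\kappa=(\cosh N-\cos p)/\sinh N$. Their energy is $E_0=2\kappa$. They move at the velocity $u_0=\partial_pE_0=2\sin p/\sinh N$ and precess at the frequency $\Omega_0=-\partial_NE_0=\kappa^2+u_0^2/4-1$. The form (5) is analytic and $2\pi$-periodic in $p$, including at $p=\pi$.

## Bloch oscillations of the dressed soliton

The force deforms $S$ into a profile $M(y;p,\tau)$, with velocity $u(p,\tau)$ and frequency $\Omega(p,\tau)$. Set $\tau=ft$ and take any solution of

$$\dot p=Nf\chi,\qquad \dot X=u,\qquad\dot\gamma=\Omega+f\chi X. \tag{6}$$

With $R_\gamma$ the rotation by $\gamma$ about $\hat z$, it defines the reference motion

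$$m^*(x,t)=R_{\gamma(t)}M\big(x-X(t);p(t),ft\big). \tag{7}$$

**Theorem.** *Fix $N>0$. There are constants $c,C>0$, depending only on $N$, such that the following holds for all sufficiently small $f>0$.*

*(i) There exist a unit field $M$ with atom number $N$ and functions $u,\Omega$, all $2\pi$-periodic in $p$ and within $Cf$ of $S,u_0,\Omega_0$, with the following property. For any finite-energy solution $m$ of Eq. (3), let $\varepsilon=\|m(t_0)-m^*(t_0)\|_{H^1}+e^{-c/f}$. Then, for $t\ge t_0$,*

$$\|m(t)-m^*(t)\|_{H^1}\le C(1+t-t_0)^5\varepsilon\quad\text{as long as}\quad C(1+t-t_0)^{10}\varepsilon\le1. \tag{8}$$

*(ii) For $\chi=1$, these objects do not depend on $\tau$, and $u=\mathcal E'(p)+O(e^{-c/f})$. The dressed band $\mathcal E$ is $2\pi$-periodic and equals $E_0+O(f^2)$.*

The proof is given in the Methods. Equation (8) states that errors grow only as a power of time. In particular, the periodic motion has no parametric instability at any order in $f$.

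For a constant force, part (ii) gives

$$X(t)-X(0)=\frac{\mathcal E(p(0)+Nft)-\mathcal E(p(0))}{Nf}+O(te^{-c/f}). \tag{9}$$

Replacing $\mathcal E$ by $E_0$ gives the sinusoid of Refs. [6–8]. Its relative error is therefore of order $f^2$, and this error does not accumulate from one period to the next.

Suppose that $m(0)$ is within $e^{-c/f}$ of the dressed soliton. Equations (8) and (9) then give, for small $f$ and every integer $j\ge0$,

$$\sup_x|n(x,t+jT)-n(x,t)|\le e^{-c/(2f)}\qquad\text{for }0\le t\le t+jT\le e^{c/(11f)}, \tag{10}$$

with exactly $T=2\pi/(Nf)$. The period is protected for a geometric reason. Momentum is half the area swept by the profile on the unit sphere, and the dressed profile, like the free one, covers the sphere once per cycle.

## Preparation by a smooth ramp

The dressed profile need not be known in order to prepare it. Take

$$\chi(\tau)=\tfrac12(1+\tanh\tau). \tag{11}$$

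We show in the Methods that $(M,u,\Omega)$ then approaches the free soliton as $\tau\to-\infty$ and the dressed soliton of the constant force as $\tau\to+\infty$. In both cases the difference is $O(e^{-2|\tau|})$.

Start from a free soliton at rest at $t_0=-\Lambda/f$. Equation (8) applies with $\varepsilon\le Ce^{-2\Lambda}+e^{-c/f}$, so the guaranteed lifetime grows as $e^{\Lambda/5}$ until it reaches its ceiling. A ramp lasting $O(\ln(1/f))$ Bloch periods thus gives any prescribed power of $1/f$. For $\Lambda=1/f$, the full bound (10) holds for $t\ge f^{-2}$.

## Discussion and outlook

We have shown that the spin dynamics supports lattice-free BOs that are exact to all orders in the force. The difference from a driven impurity comes from the spectrum. Magnons are separated from the soliton by a gap $\kappa^2\ge\tanh^2(N/2)$ over the whole Brillouin zone, whereas phonons are gapless.

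The result has definite limits. It concerns Eq. (3), so it excludes walls, rings, atom loss and the sound emitted at finite $g_s/g$. It does not cover the abrupt switching used in Ref. [8], for which $\varepsilon$ is of order $f$. We have not evaluated the constants, and we do not claim that the experimental value $f\approx0.1$ lies in the proven range. Finally, Eq. (10) is a lower bound on the lifetime. Finding the optimal exponent, which would be the collective analogue of the Zener rate, remains open.

## METHODS

### Equations of motion

Subscripts $x,y,t,p,N$ denote derivatives. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. We set $\rho(y)=\sqrt{1+y^2}$ and $\varepsilon_f=e^{-c/f}$, where $c\le1$ may be decreased finitely many times. The notation $\lesssim$ hides constants that depend only on $N$.

*Finite-energy solutions.* These are unit fields such that $m-\hat z$ is weakly continuous in $H^1$, Eq. (3) holds in distributions with $m\times m_{xx}=(m\times m_x)_x$, and

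$$E(t)\le E(t_0)+\int_{t_0}^tf\chi\,\mathcal J\,dt',\qquad \mathcal J=\frac12\int\hat z\cdot(m\times m_x)\,dx. \tag{12}$$

Smooth localized solutions satisfy (12) with equality. The number $N$ is conserved, because $n_t$ is the derivative of an integrable current.

Such solutions exist globally for all data in $\hat z+H^1$, by the lattice approximation of Ref. [14]. On the lattice, $N$ is conserved and (12) is an equality with $|\mathcal J|\le C\sqrt{NE}$, which bounds $E$ on finite time intervals. The bound on the current prevents $n$ from escaping to infinity. Hence $m-\hat z$ converges strongly in $L^2$ along a subsequence, and (12) passes to the limit.

*Moving frame.* In the frame $y=x-X$ rotating with $\gamma$, Eqs. (3) and (6) give $m_t=\mathcal G(m)$, where

$$\mathcal G(M)=\mathcal G_0(M)-f\chi\,y\,M\times\hat z,\qquad \mathcal G_0(M)=uM_y+M\times[B(M)+\Omega\hat z].$$

For fields tangent to a unit field $M$, let $\omega(Z,Z')=\frac12\int M\cdot(Z\times Z')\,dy$. For a family $M(y;p,N)$, set

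$$(Y_1,Y_2,Y_3,Y_4)=(\hat z\times M,\;M_y,\;M_p,\;M_N).$$

The first variations of (4) satisfy

$$N'[Z]=\omega(Z,Y_1),\qquad P'[Z]=\omega(Z,Y_2),\qquad\omega(\mathcal G_0,Z)=(E'+\Omega N'-uP')[Z]. \tag{13}$$

The second formula defines $P'$ even when $M$ passes through $-\hat z$. By symmetry, the last expression vanishes for $Z=Y_1,Y_2$.

*Linearization.* Let $M-\hat z$ decay exponentially. Let $(e_1,e_2)$ be the tangent frame that is parallel along $y$ and tends to the standard frame as $y\to+\infty$. It is determined by $M$, so it inherits periodicity and analyticity in the parameters.

We identify $Z=v_1e_1+v_2e_2$ with $v$. Then $M\times$ becomes $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and $\omega(v,v')=\frac12\langle Jv,v'\rangle$. Let $q$ and $\ell$ be the tangent components of $M_y$ and $\hat z$. The tangent part of $Z_{yy}$ is $v_{yy}-qq^Tv$. The tangent part of $\mathcal G_0'(M)Z$ is therefore $-JLv$, with

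$$L=L_\infty+V,\qquad L_\infty=-\partial_y^2+uJ\partial_y+1+\Omega, \tag{14}$$

$$V=qq^T-|q|^2-\ell\ell^T+(M_3+\Omega)M_3-1-\Omega.$$

The matrix $V$ is symmetric and decays exponentially. Including the force and the motion of the frame, the tangent part of $Z_t-\mathcal G'(M)Z$ is

$$\mathcal Lv=v_t-Av,\qquad A=-JL+fbJ,\qquad b=\chi yM_3-f^{-1}e_2\cdot\partial_te_1. \tag{15}$$

The operator $A$ is skew with respect to $\omega$.

### Excitation spectrum of the free soliton

In this section $M=S$ and $f=0$. Later, a superscript $0$ will mark these objects. All bounds are uniform in $p$, by continuity and periodicity.

*Collective modes.* For $|p|<\pi$, Eq. (5) gives $\varphi_y=u_0/2+\kappa\sin p/(\cosh2\kappa y+\cos p)$. We use $\int dy/(\cosh2\kappa y+\cosh s)=s/(\kappa\sinh s)$ with $s=N$ and $s=ip$. It confirms that $S$ has atom number $N$ and momentum $p$. By (13) and analytic continuation, for all $p$,

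$$\omega(Y_4,Y_1)=\omega(Y_3,Y_2)=1,\qquad\omega(Y_3,Y_1)=\omega(Y_4,Y_2)=\omega(Y_1,Y_2)=0. \tag{16}$$

Differentiating $\mathcal G_0(S)=0$ gives

$$LY_1=LY_2=0,\qquad -JLY_3=\Omega_pY_1-u_pY_2,\qquad -JLY_4=\Omega_NY_1-u_NY_2. \tag{17}$$

Let $\mathcal Y$ be the span of the $Y_j$. By (16), $\omega$ is nondegenerate on $\mathcal Y$. Hence $L^2=\mathcal Y\oplus\mathcal X$, where $\mathcal X$ is the $\omega$-orthogonal complement. Both spaces are invariant under $JL$ and orthogonal for $\langle\cdot,L\cdot\rangle$.

*Energy gap.* We count negative directions as in Ref. [15]. The essential spectrum of $L$ starts at $1+\Omega-u^2/4=\kappa^2>0$. The equation $Lv=0$ has only two independent solutions that decay at $+\infty$, so $\ker L$ is spanned by $Y_1,Y_2$ for every $p$. The number of negative eigenvalues is therefore independent of $p$.

At $p=0$, $L$ splits into two scalar Schrödinger operators. Their zero modes are $\sin\theta$, which has no node, and $\theta_y$, which has one. Thus $L$ has exactly one negative eigenvalue.

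By (16) and (17), the form $\langle\cdot,L\cdot\rangle$ on the span of $Y_3,Y_4$ is twice the Hessian of $E_0(p,N)$. The determinant of this Hessian is $-4\kappa^2/\sinh^2N<0$. The negative direction thus lies in $\mathcal Y$, and $L\ge0$ on $\mathcal X$. A null vector of the form in $\mathcal X$ would belong to $\ker L\subset\mathcal Y$, so there is none. Since $V$ is relatively compact,

$$\|v\|_{H^1}^2\lesssim\langle v,Lv\rangle\qquad\text{for }v\in\mathcal X\cap H^1. \tag{18}$$

*Bogoliubov operator.* We complexify and set $\Sigma=-iJ$ and $H=\Sigma L$, so that $-JL=-iH$. On $\mathcal Y$, $H$ is nilpotent. On $\mathcal X\cap H^1$, it is self-adjoint for the inner product $\langle\cdot,L\cdot\rangle$. Applying (18) to $v$ and to $Hv$ gives

$$\langle v,Lv\rangle\lesssim\|Lv\|^2\lesssim\langle Hv,LHv\rangle.$$

The spectrum of $H$ is therefore real and avoids $0<|z|<2\Delta$ for some $\Delta>0$. By elliptic regularity it is the same on $L^2$. On the line $z=\Delta+is$, the resolvent $R=(H-z)^{-1}$ obeys

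$$\|R\|\lesssim(1+|s|)^{-1},\qquad\|\partial_yR\|+\|R\,\partial_y\|\lesssim(1+|s|)^{-1/2}. \tag{19}$$

For bounded $s$ this follows by compactness. For large $s$ it follows from a Neumann series around $H_\infty=\Sigma L_\infty$.

*Positive-frequency projection.* Let $\Pi^0$ vanish on $\mathcal Y$ and be the positive spectral projection of $H$ on $\mathcal X$. It is given by Eq. (23) below, which shows that it is bounded on $L^2$.

Consider the Bogoliubov form $[v,v']=\langle v,\Sigma v'\rangle$, which equals $\langle v,LH^{-1}v'\rangle$ on $\mathcal X\cap H^1$. The projection $\Pi^0$ is symmetric for this form, and the form is nonnegative on its range. For $v$ in that range, the Cauchy–Schwarz inequality gives

$$\|v\|^2=[\Pi^0\Sigma v,v]\lesssim\|v\|\,[v,v]^{1/2}.$$

Complex conjugation reverses the sign of $H$, so a real $v\in\mathcal X$ equals $\Pi^0v+\overline{\Pi^0v}$. Hence, for every real $v$,

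$$\|\Pi^0v\|^2\lesssim[\Pi^0v,\Pi^0v],\qquad\|v\|\lesssim\|\Pi^0v\|+\sum_j|\omega(Y_j,v)|. \tag{20}$$

### Iteration on shrinking domains

We use the following form of Neishtadt's argument [11] twice.

**Lemma.** *Let $\mathcal B_\sigma$, for $\sigma_*/2\le\sigma\le\sigma_*$, be nested Banach spaces whose norms increase with $\sigma$. Suppose that, whenever $\vartheta=f/(\sigma-\sigma')\le\vartheta_0$, a map $\Phi$ sends a ball of fixed radius about $0$ in $\mathcal B_\sigma$ into $\mathcal B_{\sigma'}$, with size and Lipschitz constant at most $C_0\vartheta$. Then, for small $f$, some iterate $\xi=\Phi^k(0)$ with $k\ge1$ satisfies $\|\xi\|\lesssim f$ and $\|\Phi(\xi)-\xi\|\le\varepsilon_f$ in $\mathcal B_{\sigma_*/2}$.*

*Proof.* Reduce $\sigma$ by $\sigma_*/4$ in the first step, so that $\|\Phi(0)\|\lesssim f$. Reduce it by $C_1f$ in each later step, with $C_1=\max(2C_0,1/\vartheta_0)$. Each increment is then at most half the previous one, so all iterates remain $O(f)$. There is room for $\lfloor\sigma_*/(4C_1f)\rfloor$ such steps. ∎

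Below, $N$ is allowed to vary near its given value $N_*$. Functions of $(p,N,\tau)$ are taken $2\pi$-periodic in $p$ and analytic on

$$\mathcal D_\sigma=\{|\mathrm{Im}\,p|<\sigma,\ |N-N_*|<\sigma,\ |\mathrm{Im}\,\tau|<\sigma\}.$$

Their norms include a supremum over $\mathcal D_\sigma$. Along (6) we have $\partial_t=f\mathsf d$, where $\mathsf d=\partial_\tau+N\chi\,\partial_p$.

### Construction of the dressed soliton

*Auxiliary problem.* Let $H^k_\sigma$ be the Sobolev space with weight $e^{\sigma\rho}$. Write

$$M=\sqrt{1-a\cdot a}\;S+a_1e_1^0+a_2e_2^0,\qquad a\in H^4_\sigma,$$

with $u=u_0+u'$ and $\Omega=\Omega_0+\Omega'$. Let $M^s$ be the field built from $sa$. The momentum of $M$ relative to $S$ is $\mathcal P=\int_0^1\omega(\partial_sM^s,M^s_y)\,ds$. With two multipliers $\alpha,\beta$, we consider

$$\mathcal G_0(M)+\alpha\,M\times Y_1+\beta\,M\times Y_2=f\,(\mathsf dM+\chi y\,M\times\hat z), \tag{21}$$

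$$N[M]-N=\mathcal P=\omega(a,Y_3^0)=\omega(a,Y_4^0)=0.$$

Every term in (21) is tangent to $M$, so it suffices to keep the components along $e_1^0,e_2^0$. The system then has the form $\mathcal F(\xi)=f\mathcal S(\xi)$ for $\xi=(a,u',\Omega',\alpha,\beta)$, with $\mathcal F(0)=0$.

*Inversion.* The derivative $\mathcal F'(0)$ consists of the four numbers $\omega(a,Y_j^0)$ and the field

$$-JL^0a+u'Y_2^0-\Omega'Y_1^0+\alpha JY_1^0+\beta JY_2^0.$$

It is invertible from $H^4\times\mathbb C^4$ to $H^2\times\mathbb C^4$. Indeed, the four numbers fix the component of $a$ in $\mathcal Y$. Pairing the field with $Y_1^0,Y_2^0$ through $\omega$ fixes $\alpha,\beta$, since the Gram matrix of these two vectors is invertible. Pairing it with $Y_3^0,Y_4^0$ fixes $u',\Omega'$, by (16). The remaining equation lies in $\mathcal X$, where $JL^0$ is invertible.

The weight and the complex parameters change this operator by $O(\sigma)$, so invertibility persists for $\sigma$ below some small $\sigma_0\le1/2$. Since $H^2$ is an algebra, $\mathcal F$ is analytic with uniform bounds. It therefore has a Lipschitz inverse on a fixed ball.

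Cauchy's estimate and the bound $|y|e^{-(\sigma-\sigma')\rho}\le(\sigma-\sigma')^{-1}$ show that $\mathcal S$ has size and Lipschitz constant $\lesssim(\sigma-\sigma')^{-1}$. The Lemma thus applies to $\Phi=\mathcal F^{-1}\circ f\mathcal S$. It gives $\xi=O(f)$ that satisfies the four constraints exactly and (21) up to $O(\varepsilon_f)$. The iteration preserves reality for real parameters. It also preserves independence of $\tau$ when $\chi$ is constant.

*Removal of the multipliers.* The residual $r=f\mathsf dM-\mathcal G(M)$ equals $\alpha M\times Y_1+\beta M\times Y_2+O(\varepsilon_f)$. The area form of the sphere is closed, so Stokes' formula and $\mathcal P=0$ give

$$\omega(\mathsf dM,M_y)=\omega(\mathsf dS,S_y)=N\chi,\qquad \omega(M_p,M_y)=1.$$

The second identity is the area property quoted in the main text. An integration by parts gives

$$\omega(yM\times\hat z,M_y)=-\tfrac12\int y\,\partial_yM_3\,dy=-N.$$

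With (13), we obtain $\omega(r,Y_1)=f\,\mathsf dN=0$ and $\omega(r,Y_2)=fN\chi-fN\chi=0$. The Gram matrix of $Y_1,Y_2$ is invertible, so $\alpha,\beta=O(\varepsilon_f)$. On a smaller domain, Cauchy's estimate then gives

$$\|r\|_{H^2_\sigma}+\|r_p\|_{H^2_\sigma}+\|r_N\|_{H^2_\sigma}\lesssim\varepsilon_f. \tag{22}$$

*Dressed band.* For $\chi=1$, pairing $r$ with $M_p$ and using (13) gives

$$u=\mathcal E'(p)+\omega(r,M_p),\qquad\mathcal E(p)=E[M]-f\int y\,n[M]\,dy.$$

The soliton $S$ is a critical point of $E+\Omega_0N-u_0\mathcal P$, and $M$ has the same $N$ and $\mathcal P$. Hence $E[M]=E_0+O(f^2)$. Since $n[S]$ is even, the second term of $\mathcal E$ is also $O(f^2)$. This proves part (ii) of the Theorem.

### An adiabatic invariant for the magnons

From now on, $L$, $H$, $A$ and the $Y_j$ are built from the dressed profile. Choose $\sigma_1$ small enough that $e^{2\sigma_1\rho}V$ is bounded and $|b|\lesssim\rho$ on $\mathcal D_{\sigma_1}$. For $\sigma\le\sigma_1$, let $\mathcal K_\sigma$ be the algebra of operators $K$ with norm $\sup\|e^{\sigma\rho}Ke^{\sigma\rho}\|$.

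*Localized projections.* Let $W$ be small in $\mathcal K_\sigma$. The bounds (19) are stable under small first-order perturbations. They therefore hold for $R_W=(H+W-z)^{-1}$ and $R_\infty=(H_\infty-z)^{-1}$, also after conjugation by $e^{\pm\sigma\rho}$, provided that $f$ and $\sigma_1$ are small. Define

$$\Pi[W]=\frac12+\frac1{2\pi}\,\mathrm{PV}\!\int R_W\,ds=\frac{1+\Sigma}2-\frac1{2\pi}\int R_W(\Sigma V+W)R_\infty\,ds. \tag{23}$$

On the domain of $H$, this equals $(2\pi i)^{-1}\int R_W(H+W)\,dz/z$. The resolvent identity on two neighbouring lines then gives $\Pi^2=\Pi$, as for a Riesz projection. Moreover, $\Pi$ commutes with $H+W$.

By (19), the last integral in (23) is a bounded Lipschitz function of $W$ with values in $\mathcal K_\sigma$. It also maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$, since one derivative leaves an integrand of order $|s|^{-3/2}$. Thus $\Pi$ is bounded on $L^2$, $H^1$ and $H^{-1}$.

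*The unbounded potential.* Consider the derivation

$$DK=\mathsf dK-[bJ,K].$$

Although $b$ is unbounded, $bJ$ commutes exactly with $(1+\Sigma)/2$. Only the localized part of $\Pi$ therefore contributes to $D\Pi$. On localized operators, $D$ maps $\mathcal K_\sigma$ to $\mathcal K_{\sigma'}$ with norm $\lesssim(\sigma-\sigma')^{-1}$. The Lemma consequently applies to the superadiabatic map [12]

$$\Phi(W)=-if\,\big[D\Pi[W],\Pi[W]\big].$$

Let $W=O(f)$ be the resulting iterate, and set $\Pi=\Pi[W]$.

Applying $D$ to $\Pi^2=\Pi$ gives $[[D\Pi,\Pi],\Pi]=D\Pi$, that is, $fD\Pi=i[\Phi(W),\Pi]$. We also have $A=-iH+fbJ$ and $[H,\Pi]=-[W,\Pi]$. Hence

$$\partial_t\Pi-[A,\Pi]=i[\Phi(W)-W,\Pi]=O(\varepsilon_f) \tag{24}$$

as an operator on $L^2$.

Finally, $\Pi-\Pi^0$ and $Y_j-Y_j^0$ are $O(f)$. Both inequalities in (20) therefore hold with the dressed objects when $f$ is small.

### Nonlinear evolution

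Let $w=m-m^*$ and $s=1+t-t_0$.

*Control of the gradient.* In the laboratory frame,

$$w_t=m\times B(w)+w\times B^*-r^*,\qquad B^*=B(m^*)-f\chi x\hat z,$$

where $r^*$ is $r$ translated and rotated. The quantity $Q=\|w_x\|^2-\|w_3\|^2+2\|w\|^2$ is equivalent to $\|w\|_{H^1}^2$. Integration by parts gives

$$\tfrac12\dot Q=\int\Big\{w_x\cdot(w\times B_x^*)-w_3\,\hat z\cdot(w\times B(m^*))-2w\cdot(m_x^*\times w_x)+2w_3\,w\cdot(m^*\times\hat z)+(B(w)-2w)\cdot r^*\Big\}dx.$$

Only the derivative of the potential appears, and no term is quadratic in $w_x$. Thus $\dot Q\lesssim(\|w\|+\varepsilon_f)\sqrt Q$.

This inequality holds in integrated form for all finite-energy solutions. Indeed, $Q$ equals $4E[m]$ plus a multiple of $N[m]$ and terms affine in $m$ with decaying coefficients. Its growth is therefore bounded by (12) and the weak form of (3). The resulting expression is continuous in $H^1$, so it coincides with the one above by density. We conclude that

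$$\|w(t)\|_{H^1}\le\Gamma(t):=C\Big(\varepsilon+\int_{t_0}^t(\|w\|+\varepsilon_f)\,dt'\Big). \tag{25}$$

The function $\Gamma$ is continuous and increasing. We work on the interval where $\Gamma\le1$ and set $\mu=\varepsilon+\Gamma^2$.

*Nonlinear remainder.* In the moving frame, write $w=v_1e_1+v_2e_2+\nu M$. Since $|m|=1$, we have $\nu=-|w|^2/2$. The map $\mathcal G$ is quadratic, so

$$w_t=\mathcal G'(M)w+(w\times w_y)_y+w_3\,w\times\hat z-r.$$

The tangent part of $\mathcal G'(M)(\nu M)-\partial_t(\nu M)$ is linear in $\nu$ and $\nu_y$. Its coefficients are bounded, because $y$ occurs only in $yM\times\hat z$. Using $\|w\|_\infty\lesssim\|w\|_{H^1}$, we obtain

$$\|\mathcal Lv\|_{H^{-1}}\lesssim\mu,\qquad\|v\|_{H^1}\lesssim\Gamma,\qquad\|w\|\lesssim\|v\|+\Gamma^2. \tag{26}$$

*Collective modes.* We differentiate the definition of $r$ with respect to rotations, $y$, $p$ and $N$. By (22), up to $O(\varepsilon_f)$ in $L^2$,

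$$\mathcal LY_1=0,\qquad\mathcal LY_2=f\chi Y_1,\qquad\mathcal LY_3=u_pY_2-\Omega_pY_1,\qquad\mathcal LY_4=u_NY_2-\Omega_NY_1-f\chi Y_3.$$

The amplitudes $\zeta_j=\omega(Y_j,v)$ obey $\dot\zeta_j=\omega(\mathcal LY_j,v)+\omega(Y_j,\mathcal Lv)$. This system is strictly triangular:

$$|\dot\zeta_j|\lesssim\sum_{i<j}|\zeta_i|+\mu.$$

Successive integration gives $|\zeta_j|\lesssim s^4\mu$.

*Magnons.* By (24), the field $v_+=\Pi v$ satisfies

$$\partial_tv_+=Av_++\Pi\mathcal Lv+O(\varepsilon_f\|v\|).$$

The operator $\Sigma A=-i(L-fb)$ is anti-Hermitian, so the first term does not contribute to the derivative of $[v_+,v_+]$. To justify this with $b$ unbounded, insert a spatial cutoff, which commutes with $bJ$, and then remove it.

Since $\Pi$ is bounded on $H^{\pm1}$, Eq. (26) gives $\big|\frac{d}{dt}[v_+,v_+]\big|\lesssim\Gamma\mu$. The first inequality in (20) then yields

$$\|v_+\|^2\lesssim\varepsilon^2+s\Gamma\mu.$$

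*Closing the estimate.* The second inequality in (20), together with (26), gives $\|w\|\lesssim s^4\mu+(s\Gamma\mu)^{1/2}$. Inserting this into (25) gives

$$\Gamma\lesssim s^5\mu+s^{3/2}(\Gamma\mu)^{1/2}.$$

After absorbing the last term, we have

$$\Gamma\le C_2s^5(\varepsilon+\Gamma^2).$$

Take $C_2\ge1$ large enough that $\Gamma(t_0)\le C_2\varepsilon$. As long as $4C_2^2s^{10}\varepsilon<1$, the value $\Gamma=2C_2s^5\varepsilon<1$ violates this inequality. By continuity, $\Gamma$ cannot reach it. This proves (8) and completes the proof of the Theorem. ∎

### Ramp of the force

The iterates at a real time $\tau_1$ depend only on the values of $\chi$ in the disc $|\tau-\tau_1|<\sigma_0$. The iteration estimates hold on such discs for any complex analytic envelope bounded by $2$, with the same number of steps.

For the ramp (11), let $\chi_\infty=1$ if $\tau_1>0$ and $\chi_\infty=0$ if $\tau_1<0$. On the disc, $|\chi-\chi_\infty|\le e^{1-2|\tau_1|}$. The envelope $\chi_\infty+z(\chi-\chi_\infty)$ is therefore admissible for $|z|\le e^{2|\tau_1|-1}$, and $\xi$ is bounded and analytic in $z$. Schwarz's lemma shows that the values of $\xi$ at $z=1$ and $z=0$ differ by $O(e^{-2|\tau_1|})$. For $\chi=0$, every iterate vanishes and $M=S$. This proves the convergence stated after Eq. (11).

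For $t_0=-f^{-2}$, the free soliton is thus within $O(e^{-2/f})$ of $m^*(t_0)$. For $t\ge f^{-2}$, the profile, $\dot p$ and $\dot X$ differ from their constant-force values by $O(e^{-2ft})$, whose time integral is $O(e^{-2/f}/f)$. Equations (8) and (9) then give (10) on this interval.
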